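\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{assert}{Assertion}
\newtheorem{conj}{Conjecture}
\newtheorem*{theoremvar}{Theorem 1'}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large degree
with no induced $5$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that, for all sufficiently large $\Delta$, the edges of a graph with
maximum degree $\Delta$ and no induced $5$-cycle can be partitioned into at most
$1.246\Delta^2$ induced matchings. Hence the Erd\H{o}s--Ne\v{s}et\v{r}il
conjecture holds for these graphs, and in particular for all perfect graphs of
large maximum degree. In an arbitrary graph, the same number of induced matchings
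covers all edges that lie on $o(\Delta^3)$ induced $5$-cycles.
\end{abstract}

\section{Introduction}

Two edges of a finite simple graph $G$ \emph{conflict} if they have a common end
or some edge of $G$ joins them. An \emph{induced matching} is a set of edges no
two of which conflict, and a \emph{strong clique} is a set of edges any two of
which conflict. The largest size of an induced matching is the \emph{strong
matching number} $\nu_s(G)$. The least number of induced matchings that partition
$E(G)$ is the \emph{strong chromatic index} $\chi'_s(G)$.

Sharp lower bounds on $\nu_s(G)$ in terms of the order of $G$ were found by Joos,
Rautenbach and Sasse \cite{JRS14} for maximum degree $3$, by Nguyen
\cite{Nguyen14} and Joos \cite{Joos4} for maximum degree $4$, and by Joos
\cite{Joos14} for large maximum degree. Behind these results stands the following
problem from 1985 (see \cite{FSGT90}).

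\begin{conj}[Erd\H{o}s and Ne\v{s}et\v{r}il]
\label{conj:EN}
Every graph $G$ of maximum degree $\Delta$ satisfies
$\chi'_s(G)\leq \Delta^2+\lfloor \Delta/2\rfloor^2$.
\end{conj}

The bound, which is about $1.25\Delta^2$, is attained by blow-ups of $C_5$. The
conjecture holds for $\Delta\leq 3$ \cite{Andersen92,HQT93}. For large $\Delta$,
Molloy and Reed \cite{MR97} lowered the greedy bound $2\Delta^2$ to
$1.998\Delta^2$. Later improvements of the coefficient include $1.772$
\cite{HJK22} and $1.73$ \cite{DHJKV26}, and the current record, $1.3332$, is due to
Wang \cite{Wang26}. Lu, Qiao, Ying and Song \cite{LQYS26} recently used flag
algebras to show that no strong clique exceeds the conjectured bound.

The conjecture is also known for some classes of graphs of large degree. Graphs
with no $C_4$ \cite{Mahdian00}, and more generally with no fixed complete
bipartite subgraph \cite{BBDX26}, need only $o(\Delta^2)$ colors. For bipartite
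graphs, Luo, Yu and Zhou \cite{LYZ26} proved $\chi'_s(G)\leq(1+o(1))\Delta^2$.
In view of the extremal examples, one expects that it is enough to exclude
$5$-cycles rather than all odd cycles. Indeed, Mahdian conjectured that
$\chi'_s(G)\leq\Delta^2$ whenever $G$ has no subgraph $C_5$; see \cite{CKP20},
where the analogue for strong cliques is proved. To our knowledge, however,
nothing better than Wang's general bound was known for such graphs.

We prove Conjecture \ref{conj:EN} for large $\Delta$ under the weaker assumption
that there is no \emph{induced} $5$-cycle.

\begin{theorem}
\label{thm:main}
There is a $\Delta_0$ such that every graph $G$ with maximum degree
$\Delta\geq\Delta_0$ and no induced $5$-cycle satisfies
$\chi'_s(G)\leq 1.246\Delta^2$.
\end{theorem}

The theorem covers all perfect graphs and all graphs in Mahdian's conjecture. Its
proof shows that a graph of large degree that comes close to the bound of
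Conjecture \ref{conj:EN} has an edge on $\Omega(\Delta^3)$ induced $5$-cycles,
which is the largest possible order of magnitude. We do not prove Conjecture
\ref{conj:EN} for all graphs. The inequality that our method would need for its
asymptotic form is stated at the end of the paper.

The proof has two parts, and both borrow ideas from earlier work. The first part
reduces the coloring problem to a weighted inequality for strong cliques. It uses
the exchange argument behind Fajtlowicz's bound on the independence number
\cite{Faj78} and the fractional version of Reed's conjecture
\cite[Chapter 21]{MR02}. We apply this argument to a uniformly random partial
coloring and use the lopsided local lemma, as Bernshteyn \cite{Bern19} did for
triangle-free graphs. Concentration comes from Chatterjee's method of
exchangeable pairs \cite{Chat07}, and the cliques are covered by few sets in the
manner of Kleitman and Winston \cite{KW82}. The second part proves the
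inequality. One of its steps (Claim \ref{clm:order}) adapts the random orders of
\cite{LYZ26,Wang26}.

\section{Proof of the main theorem}

We write $N(v)$ for the set of neighbors of a vertex $v$, put
$N[v]=N(v)\cup\{v\}$, and let $m(G)$ be the number of edges of $G$. Let $\Delta$
be a positive real number such that all degrees of $G$ are at most $\Delta$. For
an edge $e=vb$ put
\[
 W(e)=N(v)\cup N(b),\qquad C(e)=N(v)\cap N(b),
\]
\[
 t(e)=\Delta|C(e)|+m(G[W(e)]).
\]
We agree that $e$ conflicts with itself. Then an edge conflicts with $e$ exactly
when it has an end in $W(e)$, so the number of such edges is at most
\begin{equation}
\label{eq:deg}
 \Delta|W(e)|-m(G[W(e)])\leq 2\Delta^2-t(e).
\end{equation}

We prove Theorem \ref{thm:main} in the following stronger form.

\begin{theoremvar}
There are $\delta>0$ and $\Delta_0$ with the following property. If $G$ has
maximum degree $\Delta\geq\Delta_0$, then the edges of $G$ that lie on at most
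$\delta\Delta^3$ induced $5$-cycles can be partitioned into at most
$1.246\Delta^2$ induced matchings of $G$.
\end{theoremvar}

The heart of the proof is the next statement, valid for all $G$ and $\Delta$ as
above. \emph{If $K$ is a strong clique of $G$ and no edge of $K$ lies on an induced
$5$-cycle, then}
\begin{equation}
\label{eq:key}
 \sum_{e\in K}\frac{1}{0.49\Delta^2+t(e)}\leq 1 .
\end{equation}

We begin by deducing Theorem 1' from (\ref{eq:key}). This takes two claims. The
first concerns vertex colorings of an arbitrary graph. Call a vertex set $Q$ a
\emph{$d$-near-clique} if each $x\in Q$ satisfies $|Q\setminus N[x]|\leq d$.

\begin{claim}
\label{clm:color}
Let $0<\delta,\eta<1$ and let $D$ be sufficiently large in terms of $\delta$ and
$\eta$. Let $H$ be a graph and $k$ an integer such that every vertex $x$ satisfies
\[
 |N[x]|\leq D\qquad\text{and}\qquad r(x):=2k-|N[x]|\geq D/5 .
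\]
If $\sum_{x\in Q}1/r(x)\leq 1-\eta$ for every $\delta D$-near-clique $Q$ of $H$,
then $\chi(H)\leq k+\eta D$.
\end{claim}

\begin{proof}
For a nonempty clique $S$ of $H$ with $|S|\leq 1+1/\delta$, put
\[
 N_S=\bigcap_{x\in S}N[x],\qquad
 Q_S=\{x\in N_S: |N_S\setminus N[x]|\leq\delta D\}.
\]
Each $Q_S$ is a $\delta D$-near-clique. Let $\mathcal Q$ be the family of these
sets.

\begin{assert}
\label{as:cover}
Every nonempty clique $F$ of $H$ lies in a member of $\mathcal Q$.
\end{assert}

\begin{proof}
Start with a set $S$ consisting of one vertex of $F$. As long as some $x\in F$
has $|N_S\setminus N[x]|>\delta D$, add $x$ to $S$. Each step removes more than
$\delta D$ vertices from $N_S$, so there are at most $1/\delta$ steps. We always
have $F\subseteq N_S$, so at the end $F\subseteq Q_S$.
\end{proof}

Let $\Omega$ be the set of proper partial colorings of $H$ with colors
$1,\dots,k$ that color as many vertices as possible. For $\varphi\in\Omega$ let
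$U=U(\varphi)$ be the set of uncolored vertices. A \emph{switch} of $\varphi$ is a
pair $(x,y)$ such that $x\in U$, $y\notin U$, and $y$ is the only neighbor of $x$
with color $\varphi(y)$. Moving this color from $y$ to $x$ gives a coloring
$\varphi'\in\Omega$. The pair $(y,x)$ is a switch of $\varphi'$, and it leads back
to $\varphi$.

The maximality of $\varphi$ has two consequences. First, all $k$ colors appear on
the neighbors of a vertex $x\in U$. At least $r(x)$ of them appear exactly once,
so $x$ is in at least $r(x)$ switches. Second, for each $y$ the set
\[
 F(y)=\{x:(x,y)\text{ is a switch}\}
\]
is a clique. Otherwise we could uncolor $y$ and give its color to two vertices of
$F(y)$.

Let $\mathcal A$ consist of the members of $\mathcal Q$ and all sets $N[x]$. For
$A\in\mathcal A$, let $c_A(x)=1/r(x)$ if $x\in A$ and $c_A(x)=0$ otherwise. Define
\[
 J_A(\varphi)=\sum_{(x,y)}\bigl(c_A(x)-c_A(y)\bigr),
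\]
where the sum runs over the switches of $\varphi$. By the first consequence,
\begin{equation}
\label{eq:J}
 |A\cap U|\leq J_A(\varphi)+\sum_{y\in A}\frac{|F(y)|}{r(y)} .
\end{equation}
Put $\varepsilon=\eta^2/6$ and $N[A]=\bigcup_{x\in A}N[x]$, and choose
$\varphi\in\Omega$ uniformly at random.

\begin{assert}
\label{as:conc}
Let $A\in\mathcal A$. Conditional on any restriction of $\varphi$ to
$V(H)\setminus N[A]$, the probability that $J_A(\varphi)>\varepsilon D$ is at most
$\exp(-\varepsilon^2D/200)$.
\end{assert}

\begin{proof}
Only switches with a vertex in $A$ contribute to $J_A$; call them
\emph{relevant}. A coloring has at most $D^2$ relevant switches, and each
contributes at most $5/D$ in absolute value.

Suppose that $\varphi'$ arises from $\varphi$ by a switch $(x_0,y_0)$. Each of the
two colorings has at most $2D$ switches containing $x_0$ or $y_0$. If another
pair $(x,y)$ is a switch of exactly one of them, then $x$ is adjacent to $x_0$ or
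$y_0$, and $\varphi(y)=\varphi(y_0)$. Each of the two colorings has at most $2D$
switches of this kind. Hence
\[
 |J_A(\varphi)-J_A(\varphi')|\leq 8D\cdot 5/D=40 .
\]

From now on expectations are conditional. A relevant switch changes nothing
outside $N[A]$. So $(\varphi,(x,y))\mapsto(\varphi',(y,x))$ is an involution on
the pairs consisting of a coloring with the given restriction and one of its
relevant switches. Write $J=J_A(\varphi)$, $J'=J_A(\varphi')$ and
$\Phi(\lambda)=\E\, e^{\lambda J}$ for $\lambda\geq0$. With sums over relevant
switches, the involution and the inequality $|e^a-e^b|\leq|a-b|(e^a+e^b)/2$ give
\begin{align*}
 \Phi'(\lambda)
 &=\E\sum_{(x,y)}\bigl(c_A(x)-c_A(y)\bigr)e^{\lambda J}\\
 &=\frac12\,\E\sum_{(x,y)}\bigl(c_A(x)-c_A(y)\bigr)
       \bigl(e^{\lambda J}-e^{\lambda J'}\bigr)\\
 &\leq\frac{100\lambda}{D}\,\E\sum_{(x,y)}\frac{e^{\lambda J}+e^{\lambda J'}}{2}
  =\frac{100\lambda}{D}\,\E\sum_{(x,y)}e^{\lambda J}
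  \leq 100\lambda D\,\Phi(\lambda).
\end{align*}
Thus $\Phi(\lambda)\leq\exp(50\lambda^2D)$. Now apply Markov's inequality with
$\lambda=\varepsilon/100$.
\end{proof}

We use the lopsided local lemma \cite{ES91} in the following form. Let finitely
many events be the vertices of a graph of maximum degree at most $d$, where
$d\geq1$. Suppose that each event has probability at most $1/(4d)$ conditional on
the failure of any set of other events not adjacent to it. Then with positive
probability all the events fail.

Take the events $J_A>\varepsilon D$ for $A\in\mathcal A$, and join two of them if
their sets are at distance at most $3$ in $H$. The degrees in this graph are
bounded by a polynomial in $D$ that depends only on $\delta$. The value $J_{A'}$
depends only on the restriction of $\varphi$ to the vertices within distance $2$
of $A'$. So the events not adjacent to that of $A$ are determined by the
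restriction of $\varphi$ to $V(H)\setminus N[A]$. By Assertion \ref{as:conc}, for
large $D$ there is a $\varphi\in\Omega$ with $J_A(\varphi)\leq\varepsilon D$ for
all $A\in\mathcal A$.

Fix this $\varphi$ and let $\mu=\max_{Q\in\mathcal Q}|Q\cap U|$. Each $F(y)$ is a
clique contained in $U$, so $|F(y)|\leq \mu$ by Assertion \ref{as:cover}. Applying
(\ref{eq:J}) to a set $Q$ that attains the maximum, we get
$\mu\leq\varepsilon D+(1-\eta)\mu$, that is, $\mu\leq\varepsilon D/\eta$. Applying
(\ref{eq:J}) to $A=N[x]$, we then get
\[
 |N[x]\cap U|\leq\varepsilon D+5\mu\leq\eta D
\]
for every $x$. So $U$ can be colored greedily with at most $\eta D$ new colors.
\end{proof}

The second claim extends (\ref{eq:key}) to near-cliques by sampling.

\begin{claim}
\label{clm:near}
Assume (\ref{eq:key}). There is a $\delta\in(0,1)$ such that the following holds
for all large $\Delta$. Let $Q\subseteq E(G)$, and suppose that each $e\in Q$ lies
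on at most $\delta\Delta^3$ induced $5$-cycles and conflicts with all but at most
$2\delta\Delta^2$ edges of $Q$. Then
\[
 \sum_{e\in Q}\frac{1}{0.491\Delta^2+t(e)}\leq 1-10^{-4}.
\]
\end{claim}

\begin{proof}
Let $\varepsilon=10^{-5}$. Choose a large constant $L$, and then $\delta$ with
$\delta(2L^2+L^3)\leq\varepsilon/2$. Let $R$ contain each vertex of $G$
independently with probability $\pi=L/\Delta$. Put $\Delta'=(1+\varepsilon)L$, and
let $G'$ be the subgraph induced by the vertices of $R$ that have at most $\Delta'$
neighbors in $R$. Let $K$ be the set of edges of $Q\cap E(G')$ that conflict with
all edges of $Q\cap E(G[R])$ and lie on no induced $5$-cycle of $G[R]$. Since $G'$
is an induced subgraph, $K$ is a strong clique of $G'$. Applying (\ref{eq:key}) to
$G'$ and $\Delta'$ gives $\sum_{e\in K}1/r^*(e)\leq1$, where
\[
 r^*(e)=0.49(\Delta')^2+\Delta'|C(e)\cap R|+m(G[W(e)\cap R]).
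\]

Fix $e\in Q$, put $r_0(e)=0.49\Delta^2+t(e)$, and condition on both ends of $e$
being in $R$. If $L$ is large, then by Chebyshev's inequality $e\notin E(G')$ with
probability at most $\varepsilon/2$. By the union bound, $e$ violates one of the
other two conditions with probability at most
$2\delta\Delta^2\pi^2+\delta\Delta^3\pi^3\leq\varepsilon/2$. So $e\in K$ with
probability at least $1-\varepsilon$. Moreover, the conditional expectation of
$r^*(e)$ is at most
\[
 (1+\varepsilon)^2\pi^2r_0(e)+2L+1\leq(1+4\varepsilon)\pi^2r_0(e).
\]
Here $2L+1$ accounts for the edges meeting $e$, and we used
$\pi^2r_0(e)\geq0.49L^2$. By the Cauchy--Schwarz inequality, the conditional
expectation of $\mathbf 1_{e\in K}/r^*(e)$ is at least
$(1-\varepsilon)^2/((1+4\varepsilon)\pi^2r_0(e))$. The conditioning event has
probability $\pi^2$, so summing over $e$ gives
\[
 \sum_{e\in Q}\frac1{r_0(e)}\leq\frac{1+4\varepsilon}{(1-\varepsilon)^2}
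 <1+10^{-4}.
\]
Finally, $t(e)\leq2\Delta^2$ by (\ref{eq:deg}), and hence
$r_0(e)\leq(1-\frac1{2491})(0.491\Delta^2+t(e))$. The claim follows.
\end{proof}

To deduce Theorem 1', take $\delta$ from Claim \ref{clm:near}. Let $H$ be the graph
whose vertices are the edges of $G$ lying on at most $\delta\Delta^3$ induced
$5$-cycles, two of them being adjacent if they conflict in $G$. Put $D=2\Delta^2$,
$k=\lceil1.2455\Delta^2\rceil$ and $\eta=10^{-4}$. By (\ref{eq:deg}), closed
neighborhoods in $H$ have size at most $D$, and
$r(e)\geq0.491\Delta^2+t(e)\geq D/5$. Claim \ref{clm:near} supplies the remaining
hypothesis of Claim \ref{clm:color}. Therefore, for large $\Delta$,
\[
 \chi(H)\leq k+\eta D\leq1.246\Delta^2 .
\]

It remains to prove (\ref{eq:key}). Fix $G$, $\Delta$ and $K$ as in that
statement. Write $N_K(v)=\{z:vz\in K\}$, and write $\|S\|=|S|/\Delta$ for a vertex
set $S$. Call two edges $e,f\in K$ \emph{linked} if we can write $e=vb$ and $f=wu$
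so that $vbwu$ is an induced path. This labeling is unique, and we put
\begin{align*}
 \rho(e,f)&=\|(N(b)\setminus N(v))\cap W(f)\|,\\
 h(e,f)&=\|N_K(b)\setminus(N(v)\cap W(f))\|.
\end{align*}
The first set contains $w$, so $\rho(e,f)>0$. The numbers $\rho(f,e)$ and $h(f,e)$
are defined in the same way from the reversed path $uwbv$. Let
\[
 \psi(x)=\frac{1+24x}{25},\qquad
 \theta(e,f)=\sqrt{\frac{\rho(f,e)\,\psi(h(e,f))}{\rho(e,f)\,\psi(h(f,e))}} .
\]
If $e,f\in K$ are not linked, put $\theta(e,f)=1$. We shall show that
\begin{equation}
\label{eq:row}
 \sum_{f\in K}\theta(e,f)\leq0.49\Delta^2+t(e)\qquad\text{for every }e\in K.
\end{equation}
This implies (\ref{eq:key}) by the Schur test. Indeed, let
$x_e=1/(0.49\Delta^2+t(e))$. Since $\theta(e,f)\theta(f,e)=1$, we have
$2x_ex_f\leq\theta(e,f)x_e^2+\theta(f,e)x_f^2$, and so
\[
 \Bigl(\sum_{e\in K}x_e\Bigr)^2\leq\sum_{e\in K}x_e^2\sum_{f\in K}\theta(e,f)
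 \leq\sum_{e\in K}x_e .
\]

Fix $e=vb\in K$. The set $W=W(e)$ is the disjoint union of
\[
 C=C(e),\qquad X=N(b)\setminus N(v),\qquad Y=N(v)\setminus N(b).
\]
Note that $v\in X$ and $b\in Y$. Put
\[
 X_0=X\cap N_K(b),\qquad Y_0=Y\cap N_K(v),\qquad q=\|X_0\|,\qquad p=\|Y_0\|.
\]
An edge of $K$ is linked to $e$ exactly when it has one end in $X\cup Y$ and the
other end outside $W$. Let $K_X$ be the set of edges $wu\in K$ with $w\in X$ and
$u\notin W$; we always list their ends in this order. Let $X_1$ be the set of
their ends $w$. Define $K_Y$ and $Y_1$ likewise. For $z\in W$ put
\[
 a_z=\|N_K(z)\setminus W\|,\qquad s_z=1-\|N(z)\setminus W\|,
\]
\[
 \beta_z=\|(N(z)\setminus N_K(z))\cap W\|.
\]
Then $a_z\leq1-s_z$ and $\|N(z)\cap W\|\leq s_z$.

Every edge of $K$ has an end in $W$. So an edge of $K$ that is not linked to $e$
either lies in $G[W]$ or joins $C$ to a vertex outside $W$. The number of these
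edges is therefore
\begin{equation}
\label{eq:unlinked}
 t(e)-\frac{\Delta}{2}\sum_{z\in W}\beta_z-\Delta\sum_{z\in C}(1-a_z).
\end{equation}
The two subtracted terms will pay for error terms in the sums over $K_X$ and
$K_Y$. We state the next four claims for $K_X$; by symmetry they also hold for
$K_Y$. The assumption on $5$-cycles is used only through the first of them.

\begin{claim}
\label{clm:struct}
Let $f=wu\in K_X$.
\begin{itemize}
\item[(a)] The vertex $w$ is adjacent to all of $Y_0$. In particular
$s_w\geq p>0$.
\item[(b)] If $zu'\in K$, $z\in N(b)\setminus W(f)$ and $u'\notin W$, then
$u'\in N(w)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Let $y\in Y_0$. The edge $vy$ conflicts with $f$ and $v\notin W(f)$, so
$y\in W(f)$. If $y\notin N(w)$, then $y\in N(u)$, and $vbwuy$ is an induced
$5$-cycle through $f$, a contradiction.

(b) The edge $zu'$ conflicts with $f$ and $z\notin W(f)$, so $u'\in W(f)$. If
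$u'\notin N(w)$, then $u'\in N(u)$, and $bwuu'z$ is an induced $5$-cycle through
$f$, a contradiction.
\end{proof}

We need the following functions on $[0,1]$:
\[
 g(s)=\begin{cases}s(1-s),&s\leq\frac12,\\[.2em] \frac14,&s\geq\frac12,\end{cases}
 \qquad \bar g(s)=g(1-s),\qquad I(x)=\int_x^1g(s)\,ds .
\]
The function $g$ is nondecreasing, $\bar g$ is nonincreasing, and
$4g(s)\bar g(s)=s(1-s)$.

\begin{claim}
\label{clm:order}
We have
\[
 \sum_{f\in K_X}\frac{1}{\rho(e,f)}\leq\Delta^2\qquad\text{and}\qquad
 \sum_{f=wu\in K_X}\frac{g(s_w)}{\rho(e,f)}\leq I(p)\Delta^2 .
\]
\end{claim}

\begin{proof}
Fix $s\in[0,1]$ and order $X$ uniformly at random. Select an edge $f=wu\in K_X$ if
$s_w\geq s$ and $w$ is the first vertex of $X\cap W(f)$. An edge with $s_w\geq s$
is selected with probability $1/(\Delta\rho(e,f))$. If $wu$ is selected, then $w$
is the first neighbor of $u$ in $X$. So the selected edges have distinct ends
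outside $W$.

Suppose that some edge is selected, and let $f=wu$ be a selected edge with $w$ as
late as possible. Let $zu'$ be any selected edge. If $z=w$, then $u'\in N(w)$.
Otherwise $z$ precedes $w$, so $z\notin W(f)$, and $u'\in N(w)$ by Claim
\ref{clm:struct}(b). Hence at most $|N(w)\setminus W|\leq(1-s)\Delta$ edges are
selected. Taking expectations,
\[
 \sum_{f=wu\in K_X,\ s_w\geq s}\frac1{\rho(e,f)}\leq(1-s)\Delta^2 .
\]
The case $s=0$ is the first inequality. For the second, recall that $s_w\geq p$
and write $g(s_w)=g(p)+\int_p^{s_w}g'(s)\,ds$. The sum is then at most
\[
 \Delta^2\Bigl(g(p)(1-p)+\int_p^1g'(s)(1-s)\,ds\Bigr)=I(p)\Delta^2 .\qedhere
\]
\end{proof}

\begin{claim}
\label{clm:center}
For every $f=wu\in K_X$,
\[
 \frac{3\,a_w\,\rho(f,e)}{16\,g(s_w)\,\psi(h(f,e))}\leq
 \frac34\bar g(s_w)+\frac12\beta_w .
\]
\end{claim}

\begin{proof}
Write $s=s_w$ and $T=(N(w)\setminus N(u))\cap W$. Put $\gamma=\|T\cap N_K(w)\|$ and
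$\beta=\|T\setminus N_K(w)\|$. By the definitions,
\[
 \rho(f,e)=\gamma+\beta\leq s,\qquad h(f,e)=a_w+\gamma,\qquad\beta\leq\beta_w .
\]
Let $y=s-\gamma$, so that $\beta\leq y\leq s$. Let $\tau=24/25$, so that
$\psi(1-y)=1-\tau y$. Since $a/\psi(a+\gamma)$ increases with $a$, and
$a_w\leq1-s$, we obtain
\begin{align*}
 \frac{a_w\,\rho(f,e)}{\psi(h(f,e))}
 &\leq\frac{(1-s)(s-y+\beta)}{1-\tau y}\\
 &=s(1-s)+\frac{(1-s)\bigl(\beta-(1-\tau s)y\bigr)}{1-\tau y}\\
 &\leq s(1-s)+\frac{(1-s)\tau s\beta}{1-\tau s}
 =s(1-s)+\frac{24s(1-s)}{25-24s}\,\beta .
\end{align*}
The coefficient of $\beta$ is at most $\frac83g(s)$. For $s\leq\frac12$ this holds
because $\frac{24}{13}<\frac83$, and for $s\geq\frac12$ it is equivalent to
$(6s-5)^2\geq0$. Multiplying by $3/(16g(s))$ proves the claim.
\end{proof}

For $f\in K_X$ let $Z_f=(N_K(b)\cap C)\setminus W(f)$, and let $Z_X$ be the union
of these sets. Define $Z_Y$ symmetrically. If $z\in Z_f$, then $vz$ does not
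conflict with $f$, so $vz\notin K$. On the other hand, $vz\in K$ for all
$z\in Z_Y$. Hence $Z_X$ and $Z_Y$ are disjoint subsets of $C$. Finally, put
\[
 A=\|Y_0\cup Y_1\|,\qquad B=\|X_0\cup X_1\|.
\]

\begin{claim}
\label{clm:side}
We have
\begin{align*}
 \sum_{f\in K_X}\theta(e,f)\leq{}&
 \Delta^2\Bigl(\frac43\psi(q)I(p)+\frac34\bigl(q\bar g(A)+(B-q)\bar g(p)\bigr)
 +\frac{\|Z_X\|}{60}\Bigr)\\
 &+\frac\Delta2\sum_{w\in X_1}\beta_w+\Delta\sum_{z\in Z_X}(1-a_z).
\end{align*}
\end{claim}

\begin{proof}
For $f=wu\in K_X$, the inequality of arithmetic and geometric means gives
\begin{equation}
\label{eq:amgm}
 \theta(e,f)\leq\frac{4\,g(s_w)\,\psi(h(e,f))}{3\,\rho(e,f)}
 +\frac{3\,\rho(f,e)}{16\,g(s_w)\,\psi(h(f,e))} .
\end{equation}

Consider the first term. Let $\sigma=\Delta^{-1}\sum_{z\in Z_X}(1-a_z)$. For
$z\in Z_f$, Claim \ref{clm:struct}(b) gives
$N_K(z)\setminus W\subseteq N(w)\setminus W$, so $s_w\leq1-a_z$. Hence
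$s_w\|Z_f\|\leq\sigma$. Next, $\frac{32}{25}g(s)\leq s+\frac1{60}$ on $[0,1]$. This
is clear for $s\geq\frac12$, and for $s\leq\frac12$ it follows from
$\frac7{25}s-\frac{32}{25}s^2\leq\frac{49}{3200}$. Since $h(e,f)=q+\|Z_f\|$, we get
\begin{align*}
 \frac43g(s_w)\psi(h(e,f))&=\frac43\psi(q)g(s_w)+\frac{32}{25}g(s_w)\|Z_f\|\\
 &\leq\frac43\psi(q)g(s_w)+\sigma+\frac{\|Z_X\|}{60}.
\end{align*}
By Claim \ref{clm:order}, the first terms of (\ref{eq:amgm}) therefore sum to at
most
\[
 \Delta^2\Bigl(\frac43\psi(q)I(p)+\sigma+\frac{\|Z_X\|}{60}\Bigr).
\]

Each $w\in X_1$ is an end of $a_w\Delta$ edges of $K_X$. By Claim
\ref{clm:center}, the second terms sum to at most
\[
 \Delta\sum_{w\in X_1}\Bigl(\frac34\bar g(s_w)+\frac12\beta_w\Bigr).
\]
Every $w\in X_1$ has $s_w\geq p$. A vertex $w\in X_1\cap X_0$ is adjacent to all of
$Y_0$ by Claim \ref{clm:struct}(a), and to all of $Y_1$ by the same statement for
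$K_Y$, so it has $s_w\geq A$. As $\|X_1\setminus X_0\|=B-q$, it follows that
\[
 \sum_{w\in X_1}\bar g(s_w)\leq\Delta\bigl(q\bar g(A)+(B-q)\bar g(p)\bigr).
\]
Adding the two estimates proves the claim.
\end{proof}

Now add (\ref{eq:unlinked}), the bound of Claim \ref{clm:side}, and the symmetric
bound for $K_Y$. Since $X_1\cap Y_1=Z_X\cap Z_Y=\emptyset$, the terms involving
$\beta_z$ and $1-a_z$ have a nonpositive total. Also
$\|Z_X\|+\|Z_Y\|\leq\|C\|\leq1-\max\{p,q\}$. Hence
$\sum_{f\in K}\theta(e,f)\leq t(e)+\Lambda\Delta^2$, where
\begin{align*}
 \Lambda={}&\frac43\bigl(\psi(q)I(p)+\psi(p)I(q)\bigr)+\frac{1-\max\{p,q\}}{60}\\
 &+\frac34\bigl(q\bar g(A)+(B-q)\bar g(p)+p\bar g(B)+(A-p)\bar g(q)\bigr).
\end{align*}

\begin{claim}
\label{clm:num}
$\Lambda\leq0.49$ for all $p,q,A,B\in[0,1]$.
\end{claim}

\begin{proof}
By symmetry we may assume that $p\leq q$. Define
\[
 M(x)=\begin{cases}
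 1/4,&0\leq x\leq\frac14,\\[.2em]
 (x+\frac14)^2/(4x),&\frac14\leq x\leq\frac12,\\[.2em]
 x(2-x)^2/4,&\frac12\leq x\leq1 .
 \end{cases}
\]
We have $q\bar g(A)+A\bar g(q)\leq M(q)$. Indeed, the left side is nondecreasing in
$A$ on $[0,\frac12]$, and for $A\geq\frac12$ it equals $qA(1-A)+A\bar g(q)$. This is
at most $A(2-A)/4\leq\frac14$ if $q\leq\frac14$, and at most
$(q+\bar g(q))^2/(4q)=M(q)$ otherwise. Likewise $p\bar g(B)+B\bar g(p)\leq M(p)$.
Therefore
\[
 \Lambda\leq P(p,q)+P(q,p)+\frac{1-q}{60},
\]
where
\[
 P(x,y)=y\Bigl(\frac{32}{25}I(x)-\frac34\bar g(x)\Bigr)+\frac4{75}I(x)+\frac34M(x).
\]
We show that, for all $x,y\in[0,1]$,
\begin{equation}
\label{eq:P}
 P(x,y)\leq\max\{0.23,\ 0.2+0.08y\}.
\end{equation}
If $x\leq\frac14$, then $I(x)\leq I(0)=\frac5{24}$, and
\[
 P(x,y)\leq\frac{19}{240}y+\frac1{90}+\frac3{16}\leq0.08y+0.2 .
\]
If $\frac14\leq x\leq\frac12$, replace $I(x)$ by its upper bound $(1-x)/4$. The
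resulting function is convex in $x$. Its value at $x=\frac14$ is
$0.1975+0.0525y$, and its value at $x=\frac12$ is at most
$\frac1{150}+\frac{27}{128}<0.23$. If $x\geq\frac12$, then $I(x)=(1-x)/4$, and the
coefficient of $y$ is $(1-x)(\frac8{25}-\frac34x)\leq0$. So in this case
\begin{equation}
\label{eq:P2}
 P(x,y)\leq\frac{1-x}{75}+\frac3{16}x(2-x)^2,
\end{equation}
which is at most $\frac1{150}+\frac29<0.23$. This proves (\ref{eq:P}).
\medskip

\noindent\underline{Case 1}: $q\leq\frac12$. By (\ref{eq:P}) and $p\leq q$,
\[
 \Lambda\leq\max\{0.46,\ 0.4+0.16q\}+\frac{1-q}{60}\leq0.48+\frac1{120}<0.49 .
\]

\noindent\underline{Case 2}: $q\geq\frac12$. We bound $P(p,q)$ by (\ref{eq:P}) and
$P(q,p)$ by (\ref{eq:P2}). This gives
\[
 \Lambda\leq0.23+0.05q+\frac3{16}q(2-q)^2 .
\]
Since
$\frac{45}{32}-\frac5{16}q-q(2-q)^2=(q-\frac34)^2(\frac52-q)\geq0$, we conclude that
\[
 \Lambda\leq0.23+\frac{135}{512}-\frac{11}{1280}q
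 \leq0.23+\frac{135}{512}-\frac{11}{2560}=0.489375 .\qedhere
\]
\end{proof}

Claim \ref{clm:num} gives (\ref{eq:row}), and hence (\ref{eq:key}). This completes
the proof of Theorem 1' and of Theorem \ref{thm:main}.
\medskip

We have not optimized the coefficient $1.246$. The graph $K_{\Delta,\Delta}$ shows
that it cannot be less than $1$, and the balanced blow-up of $C_5$ shows that
Theorem \ref{thm:main} fails without the assumption on $5$-cycles. In that blow-up
the $\frac54\Delta^2$ edges form a strong clique $K$, and each has
$t(e)=\frac34\Delta^2$. So equality holds for it in
\[
 \sum_{e\in K}\frac1{\frac12\Delta^2+t(e)}\leq1 .
\]
We do not know whether this inequality holds for every strong clique in every
graph of maximum degree at most $\Delta$. If it does, then Claim \ref{clm:color}
and the proof of Claim \ref{clm:near} give
$\chi'_s(G)\leq(\frac54+o(1))\Delta^2$ for all graphs.

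\end{document}
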